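# Incompressible multifractal random fields with an exact four-fifths law and prescribed dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robert and Vargas asked for a homogeneous, isotropic, intermittent and incompressible random vector field that satisfies Kolmogorov's 4/5 law with positive finite dissipation. We construct such fields in every dimension $d\ge2$. The 4/5 law holds as an identity at all scales below the integral scale. The structure functions have log-normal, or more generally log-infinitely divisible, exponents. The 4/5 law also holds locally for almost every realization, and the local dissipation is the multiplicative chaos measure itself. More generally, every homogeneous, isotropic, atomless random measure of finite intensity is the local dissipation of an incompressible field. Finally, we determine which positive exponent functions are compatible with the 4/5 law.

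## 1. Introduction

### 1.1 The problem and previous results

Throughout, $d\ge2$, $\delta_hu(x)=u(x+h)-u(x)$, and
$$c_d=\frac{12}{d(d+2)},\qquad\text{so that } c_3=\tfrac45 .$$
We call a jointly measurable random field $u:\mathbb R^d\to\mathbb R^d$ *admissible* if:

- $E|u(0)|^3<\infty$;
- almost surely $\operatorname{div}u=0$ in the sense of distributions;
- the finite-dimensional laws are invariant under $u\mapsto O^{-1}u(O\,\cdot+z)$, for all $O\in O(d)$ and $z\in\mathbb R^d$.

It satisfies the *exact 4/5 law* with dissipation $D$ if
$$E\,(v\cdot\delta_hu(x))^3=-c_d\,D\,|v|^2\,(v\cdot h)\qquad\text{for all }v\in\mathbb R^d,\ |h|\le1. \tag{1}$$
For $d=3$ and $v=h/|h|$, the right side is Kolmogorov's $-\frac45D|h|$. The integral scale is normalized to $1$.

Robert and Vargas [1] constructed homogeneous isotropic fields with the Kolmogorov–Obukhov exponents
$$\zeta_q=\frac q3-\frac{\mu}{18}\,q(q-3), \tag{2}$$
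where $\mu=36\pi\gamma_0^2$ in their notation for $d=3$. They prove the scaling for integers $q\le 2l<\frac52+\frac3\mu$, with constants that are nonzero for small or generic $\mu$. Their fields satisfy the 4/5 law asymptotically, but are compressible. Their incompressible variant has zero dissipation. They conclude that "the construction of an homogeneous, isotropic, intermittent and incompressible vector field with positive finite dissipation remains an open question."

The closest results that I know of are the following.

- Chevillard, Robert and Vargas [2] proposed an incompressible field based on matrix multiplicative chaos. Pereira, Garban and Chevillard [3] support its skewness and intermittency by simulations and a first-order expansion. The simplified version that they can compute has zero third moment.
- Chevillard, Garban, Rhodes and Vargas [4] obtained (2) for real $q<\min(18/\mu,\,3+6/\mu)$, for a scalar field on the line. They prove nonzero skewness under a sign hypothesis that is checked numerically. Muzy's skewed wavelet cascades [5] are also one-dimensional; a divergence-free extension is used for numerical synthesis in [6].
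- Flandoli and Gubinelli [7] obtained incompressible multifractal fields from Poisson vortex filaments, without a 4/5 law. The recent transported-eddy model [8, 9] gives anomalous dissipation of a passive scalar, but its velocity carries no energy cascade.
- Deterministic divergence-free fields with nonzero total energy flux were constructed in [10, 11, 12].

To my knowledge, the question of [1] has remained open. Like that question, the results below are kinematic: we do not claim that our fields solve the Euler or Navier–Stokes equations.

### 1.2 Results

Let $\omega$ be an infinitely divisible real random variable, and put $\tau(p)=\log Ee^{p\omega}$. Assume that $\tau(1)=0$, and that $\tau(p)<d(p-1)$ for some $p>1$. Set
$$p_c=\sup\{p>1:\tau(p)<d(p-1)\},\qquad \zeta_q=\frac q3-\tau\Big(\frac q3\Big),$$
$$\mathcal R=\{q\in(0,3p_c):\ 0<\zeta_q<q\}.$$
To $\omega$ is associated a homogeneous isotropic cascade measure $\varepsilon$, whose construction is recalled in Section 6. For Gaussian $\omega$ it is a Gaussian multiplicative chaos.

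For a field $u$, a measure $\varepsilon$, a function $\phi\in C_c(\mathbb R^d)$ and $v\in\mathbb R^d$, define the defect in the *local* 4/5 law by
$$\Delta_h(\phi,v)=\frac1{|h|}\left[\int\phi(x)\,(v\cdot\delta_hu(x))^3\,dx+c_d\,|v|^2(v\cdot h)\int\phi\,d\varepsilon\right].$$

**Theorem 1.** Let $\varepsilon$ be the cascade measure associated with $\omega$, with mean density $D>0$. Fix an integer $N\ge3$. There is an admissible field $u$ with the following properties.

**(a)** The exact 4/5 law (1) holds.

**(b)** For every real $q\in\mathcal R$ and all unit vectors $e,v$, there is $C\in(0,\infty)$ such that $E|v\cdot\delta_{re}u|^q\sim Cr^{\zeta_q}$ as $r\to0$.

**(c)** For every odd $n\in\mathcal R$ with $3\le n\le N$, there is $C_n\in(0,\infty)$ such that $E(e\cdot\delta_{re}u)^n\sim-C_nr^{\zeta_n}$.

**(d)** Almost surely, $u$ belongs to the Onsager-critical space $B^{1/3}_{3,\infty,\mathrm{loc}}$, and $\lim_{h\to0}\Delta_h(\phi,v)=0$ for all $\phi$ and $v$.

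**(e)** The restrictions of $u$ to sets at distance greater than $10$ are independent. If $q\in\mathcal R$ and $\zeta_q>d$, then $u$ has a version that is locally Hölder of every order less than $(\zeta_q-d)/q$.

Here are two examples in $d=3$.

*Log-normal.* Take $\tau(p)=\frac\mu2p(p-1)$, which gives (2). The theorem applies in the whole subcritical range $0<\mu<6$, and answers the question of [1]. For $\mu\le4$, which includes the experimental value $\mu\approx0.2$, we have $\mathcal R=(0,3+6/\mu)$. A large $N$ then covers all odd orders $n\ge3$ in $\mathcal R$. This range is optimal. Indeed, $\zeta_q\le0$ for $q\ge3+6/\mu$, whereas a measurable homogeneous field with finite $q$-th moment is continuous in $L^q$.

*She–Lévêque* [13]. Take $\omega=\frac23+P\log\frac23$, with $P$ Poisson of mean $2$. Then $\zeta_q=\frac q9+2-2(\frac23)^{q/3}$ and $\mathcal R=(0,\infty)$. The field is locally Hölder of every order less than $1/9$.

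The dissipation need not be a cascade. Write $\varepsilon_r(x)=\varepsilon(B(x,r))/|B_r|$, where $B_r=B(0,r)$ is the open ball, and let $\varepsilon_r=\varepsilon_r(0)$.

**Theorem 2.** Let $\varepsilon$ be any nonnegative random measure on $\mathbb R^d$ whose law is invariant under isometries, with mean density $D\in(0,\infty)$. On an extension of the probability space there is an admissible field $u$ that satisfies (1) and the following.

**(a)** (Refined similarity, in the sense of moments [14].) If $E(r\varepsilon_r)^{q/3}\asymp r^\zeta$ on $(0,1]$ with $0<\zeta<q$, then $E|v\cdot\delta_{re}u|^q\asymp E(r\varepsilon_r)^{q/3}$, uniformly in $r\le1$ and unit vectors $e,v$.

**(b)** If $\varepsilon$ is almost surely atomless, then $E|\Delta_h(\phi,v)|\to0$ as $h\to0$, for all $\phi$ and $v$.

**(c)** Suppose that, for some $p\in(1,2]$ and $\gamma>0$,
$$E\,\varepsilon(B_r)^p\le Cr^{d+\gamma}\qquad(0<r\le1). \tag{3}$$
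Then the almost sure conclusions of Theorem 1(d) hold.

The local 4/5 law was formulated by Eyink [15], with an average over the directions of $h$. No such average is needed here.

The local law identifies the Duchon–Robert dissipation [16] of $u$. Since $\Delta_h$ is a cubic form in $v$, we may take its Laplacian in $v$, which gives
$$\int\phi\,\delta_hu\,|\delta_hu|^2dx=-\frac4d\,h\int\phi\,d\varepsilon+o(|h|).$$
Let $\varphi\in C_c^\infty$ have integral one, and put $\varphi_\ell=\ell^{-d}\varphi(\cdot/\ell)$. As $\int h\cdot\nabla\varphi_\ell(h)\,dh=-d$, we obtain
$$\frac14\int\nabla\varphi_\ell(h)\cdot\delta_hu\,|\delta_hu|^2\,dh\ \longrightarrow\ \varepsilon\qquad(\ell\to0).$$
The convergence is against test functions: in $L^1(P)$ under (b), and almost surely under (c).

Our last result shows that incompressibility, isotropy and the 4/5 law impose only the elementary constraints on the exponents.

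**Theorem 3.** Let $3<q_*\le\infty$, let $D>0$, and let $q\mapsto\zeta_q$ be any function from $[1,q_*)$ to $(0,\infty)$. The following are equivalent.

1. Some admissible field satisfies (1) and $E|e\cdot\delta_{re}u|^q=r^{\zeta_q+o(1)}$ as $r\to0$, for all $q\in[1,q_*)$.
2. The function $\zeta$ is concave, $\zeta_q/q$ is nonincreasing, $\zeta_1\le1$ and $\zeta_3\le1$.

The field can be chosen with a finite range of dependence.

### 1.3 Method

We superpose Poisson eddies, as in [7, 17]. Their amplitudes are $(s\varepsilon_s)^{1/3}$, as suggested by Kolmogorov [14] and by wavelet cascade models such as [5]. Given $\varepsilon$, the third moment is a cumulant, so it is linear in $\varepsilon$.

The main new ingredient is the eddy. It is a vortex surrounded by a straining shell, and the two are coupled so that odd moments of increments vanish outside one bounded range of separations. This makes (1) an identity, and it makes the sign of the dissipation computable.

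We use the Mecke and moment formulas for Poisson processes [18]. We also use two classical inequalities for independent centered variables $X_i$. The von Bahr–Esseen inequality states that $E|\sum X_i|^p\le2\sum E|X_i|^p$ for $1\le p\le2$. Rosenthal's inequality states that $E|\sum X_i|^p\le C_p\sum E|X_i|^p+C_p(\sum EX_i^2)^{p/2}$ for $p>2$.

Constants $c,C$ never depend on the scales $r,s,\ell$ or on the truncation parameter $K$.

## 2. The eddy

For a random field $w$ and a unit vector $e$, put
$$g_n(t)=E\int(e\cdot\delta_{te}w(x))^n\,dx,\qquad I_n(\zeta)=\int_0^\infty g_n(t)\,t^{-\zeta-1}\,dt .$$

**Lemma 4.** Let $N\ge3$. There is a random divergence-free field $w\in C_c^\infty(B_3;\mathbb R^d)$ whose law $\pi$ is $O(d)$-invariant and carried by finitely many $O(d)$-orbits, and which has the following properties.

1. If $|x-x'|\notin(1,4)$, then the pair $(w(x),w(x'))$ has the same law as its negative. In particular $Ew(x)=0$, and $g_n$ vanishes outside $(1,4)$ for odd $n$.
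2. $I_n(\zeta)<0$ for all odd $n\in[3,N]$ and all $\zeta\in[0,N]$.

*Proof.* **The vortex.** Let $Jx=(-x_2,x_1,0,\dots,0)$ and $T=\operatorname{diag}(2,1,\dots,1)$. Take a nonzero radial $\psi\in C_c^\infty(B_{1/2})$, and set
$$a(x)=\psi(T^{-1}x)\,TJT^{-1}x .$$
The field $\psi(x)Jx$ is divergence-free, and hence so is $a$. Also, $a$ is supported in $B_1$. Substituting $x=Tz$ gives, for even $k\ge2$,
$$\int(a(x)\cdot e)^k\,dx=\alpha_kH(e)^{k/2},\qquad H(e)=|J^{\mathsf T}Te|^2=4e_1^2+e_2^2,\qquad\alpha_k>0. \tag{4}$$
Let $\langle\cdot\rangle$ denote the average over $e\in S^{d-1}$. Since $H$ is not constant on the sphere,
$$\big\langle H^{k/2}(H-\langle H\rangle)\big\rangle=\big\langle(H^{k/2}-\langle H\rangle^{k/2})(H-\langle H\rangle)\big\rangle>0. \tag{5}$$

**The shell.** Let $M$ be the traceless symmetric matrix with $e\cdot Me=H(e)-\langle H\rangle$ on the sphere. Take a nonzero $f\in C_c^\infty((2,3))$ with $f\ge0$, and set
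$$b_i(x)=\sum_j\partial_j\Big[f(|x|)\big(x_i(Mx)_j-x_j(Mx)_i\big)\Big].$$
The bracket is antisymmetric in $i,j$, so $\operatorname{div}b=0$. Explicitly,
$$b(x)=f'(|x|)\Big(\frac{x\cdot Mx}{|x|}\,x-|x|\,Mx\Big)-d\,f(|x|)\,Mx .$$
Therefore
$$b(te)\cdot e=-d\,t\,f(t)\,(H(e)-\langle H\rangle). \tag{6}$$

**The coupling.** Let $(A,A')$ equal $(1,1)$, $(-1,1)$, $(0,-1)$ with probabilities $\frac14,\frac14,\frac12$. Each of $A$ and $A'$ is symmetric, although the pair is not. For $\eta,\eta'\in(0,1)$, put
$$a_\eta=a(\cdot/\eta),\qquad w_0=A\,a_\eta+\eta'A'\,b,\qquad w=O\,w_0(O^{-1}\cdot),$$
where $O$ is independent and uniform in $O(d)$.

A point of $\operatorname{supp}a_\eta$ and a point of $\operatorname{supp}b$ are at a distance in $(1,4)$. So if $|x-x'|\notin(1,4)$, then, given $O$, the pair $(w(x),w(x'))$ is a fixed vector multiplied by $A$, or a fixed vector multiplied by $A'$. This proves part 1.

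For part 2, put $X=e\cdot\delta_{te}a_\eta(x)$ and $Y=e\cdot\delta_{te}b(x)$. For odd $n\ge3$,
$$E(AX+\eta'A'Y)^n=\tfrac n2\,\eta'X^{n-1}Y+O(\eta'^3).$$
The product $X^{n-1}Y$ vanishes unless one of $x$, $x+te$ lies in $\operatorname{supp}a_\eta$ and the other lies in $\operatorname{supp}b$. Thus
$$\int X^{n-1}Y\,dx=\int(a_\eta(x)\cdot e)^{n-1}\,\big(b(x+te)-b(x-te)\big)\cdot e\,dx .$$
Averaging over $O$ amounts to averaging over $e$. The two terms then contribute equally, by the symmetry $e\mapsto-e$. Hence, uniformly in $t\in[1,4]$,
$$\lim_{\eta'\to0}\frac{g_n(t)}{\eta'\eta^d}=n\Big\langle\int(a(x)\cdot e)^{n-1}\,b(\eta x+te)\cdot e\,dx\Big\rangle .$$
By (4) and (6), as $\eta\to0$ the right side converges uniformly to
$$-n\,d\,\alpha_{n-1}\,t f(t)\,\big\langle H^{(n-1)/2}(H-\langle H\rangle)\big\rangle .$$
By (5), this function is nonpositive and not identically zero. Choosing first $\eta$ and then $\eta'$ small gives part 2. ∎

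## 3. The field and its absolute moments

One construction serves for all three theorems. Let $\varepsilon$ be as in Theorem 2. Let $(\rho_s)_{0<s\le1}$ be a measurable family of probability laws on $\mathbb R$, each of mean $1$. For Theorems 1 and 2, $\rho_s$ is the point mass at $1$; other choices are used only in Section 7.

Fix $\kappa>0$, and define $\theta>0$ by
$$\kappa\,\theta^3I_3(1)=-c_d. \tag{7}$$
Let $\Pi$ be a Poisson process, independent of $\varepsilon$, of points $\xi=(y,s,w,m)$ with intensity
$$\nu(d\xi)=\kappa\,dy\,\frac{ds}{s^{d+1}}\,\pi(dw)\,\rho_s(dm),\qquad y\in\mathbb R^d,\quad0<s\le1 .$$
We call $y$ the center of the eddy and $s$ its size. Using real cube roots, define
$$u(x)=\sum_{\xi\in\Pi}f_\xi(x),\qquad f_\xi(x)=\theta\,\big(s\,m\,\varepsilon_s(y)\big)^{1/3}\,w\Big(\frac{x-y}{s}\Big). \tag{8}$$
Put
$$\Phi_q(s)=E(s\varepsilon_s)^{q/3}\int|m|^{q/3}\rho_s(dm).$$
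We always assume that $\Phi_3(s)\le Cs^{c}$ for some $c>0$. When $m\equiv1$ this is automatic, since then $\Phi_3(s)=Ds$.

**Lemma 5.** The series (8) converges absolutely, almost surely at each point, and defines an admissible field. Let $q>0$ and $0<r=|h|\le1$.

1. If $\Phi_q(s)\le Cs^\zeta$ with $0<\zeta<q$, then $E|u(0)|^q<\infty$, and for all $K\ge1$,
$$E\Big(\sum_{\xi:\ s\notin(r/K,\,Kr]}|\delta_hf_\xi(x)|\Big)^q\le C\,K^{-\min(\zeta,\,q-\zeta)}\,r^\zeta. \tag{9}$$
In particular, taking $K=1$ gives $E|\delta_hu|^q\le Cr^\zeta$.
2. For every unit vector $v$,
$$E|v\cdot\delta_hu|^q\ge c\inf_{r/12\le s\le r/6}\Phi_q(s). \tag{10}$$

*Proof.* Consider the eddies whose size lies in an interval $\mathcal J\subset[\ell/2,\ell]\cap(0,1]$. Only those with center in $B(x,3s)\cup B(x+h,3s)$ matter. They form a set $S$ with $\nu(S)\le C$. Let $P$ be the number of points of $\Pi$ in $S$. For $F\ge0$, the Mecke formula gives
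$$E\Big[\Big(\sum_{\Pi\cap S}F\Big)^q\,\Big|\,\varepsilon\Big]\le E\Big[P^q\sum_{\Pi\cap S}F^q\,\Big|\,\varepsilon\Big]=E(1+P)^q\int_SF^q\,d\nu .$$
Since $w$ and $\nabla w$ are uniformly bounded, it follows that
$$E\Big(\sum_{s\in\mathcal J}|f_\xi(x)|\Big)^q\le C\sup_{\mathcal J}\Phi_q,\qquad E\Big(\sum_{s\in\mathcal J}|\delta_hf_\xi(x)|\Big)^q\le C\min(1,r/\ell)^q\sup_{\mathcal J}\Phi_q .$$
Sum these bounds over dyadic intervals, using Minkowski's inequality if $q\ge1$ and subadditivity of $t^q$ if $q<1$. The resulting series are geometric, and part 1 follows.

For $q=3$, the first bound shows that $\sum|f_\xi(x)|$ has a finite third moment. By Fubini's theorem, (8) converges almost surely in $L^3_{\rm loc}$, so $\operatorname{div}u=0$. We set $u(x)=0$ wherever the series does not converge absolutely. Homogeneity and isotropy follow from those of $\nu$ and $\varepsilon$.

For part 2, let $S=\{r/12\le s\le r/6,\ |y-x|<3s\}$. Its measure $\nu(S)$ does not depend on $r$, and eddies in $S$ vanish at $x+h$. Let $Z$ be the contribution to $v\cdot\delta_hu(x)$ of the eddies outside $S$. Keeping only the events that $S$ contains zero points or one point, we get
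$$E|v\cdot\delta_hu|^q\ge e^{-\nu(S)}\Big(E|Z|^q+\int_SE|Z-v\cdot f_\xi(x)|^q\,\nu(d\xi)\Big)\ge c\int_SE|v\cdot f_\xi(x)|^q\,\nu(d\xi).$$
The second step uses $|t|^q\le2^q(|Z|^q+|Z-t|^q)$. The last integral equals
$$\kappa\,\theta^q\Big(E\int|v\cdot w|^q\,dx\Big)\int_{r/12}^{r/6}\Phi_q(s)\,\frac{ds}s .$$
By isotropy, the factor in parentheses is positive and independent of $v$. ∎

Lemma 5 proves Theorem 2(a).

## 4. The exact 4/5 law

If $Z=\sum_\Pi F$ and $E(\sum_\Pi|F|)^n<\infty$, the moment formula for Poisson sums reads
$$E[Z^n\mid\varepsilon]=\sum_{\mathcal P}\ \prod_{\mathsf b\in\mathcal P}\int F^{|\mathsf b|}\,d\nu, \tag{11}$$
where $\mathcal P$ ranges over the partitions of $\{1,\dots,n\}$.

Apply this with $n=3$ and $F(\xi)=v\cdot\delta_hf_\xi(x)$. Since $Ew(z)=0$, we have $\int F\,d\nu=0$, so only the one-block partition contributes. Put
$$\Gamma(z,h,v)=E(v\cdot\delta_hw(z))^3 .$$
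By Lemma 4, $\Gamma$ vanishes unless $1<|h|<4$ and $|z|<7$. Substituting $y=x-sz$, we get, for $0<r=|h|\le1$,
$$E\big[(v\cdot\delta_hu(x))^3\mid\varepsilon\big]=\kappa\theta^3\int_{r/4}^{r}\!\int\varepsilon_s(x-sz)\,\Gamma(z,h/s,v)\,dz\,ds. \tag{12}$$

We claim that, for all $h\ne0$,
$$\int_0^\infty\!\!\int\Gamma(z,h/s,v)\,dz\,ds=I_3(1)\,|v|^2\,(v\cdot h). \tag{13}$$
Only $s\in(r/4,r)$ contributes to this integral. Therefore (12), (13) and (7) give (1).

To prove (13), we use the classical Kármán–Howarth reduction. Set
$$\beta(h,v)=E\int(v\cdot w(z))^2\,w(z+h)\,dz,\qquad\mathcal B(h,v)=\int_0^\infty\beta(h/s,v)\,ds .$$
The function $\beta$ is smooth and divergence-free in $h$, and it vanishes unless $1<|h|<4$. It satisfies $\beta(Oh,Ov)=O\beta(h,v)$; taking $O=-I$ shows that it is odd in $h$. Expanding the cube gives
$$\int\Gamma(z,h,v)\,dz=3v\cdot\beta(h,v)-3v\cdot\beta(-h,v)=6\,v\cdot\beta(h,v).$$

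On $\{h\ne0\}$, the function $\mathcal B$ is smooth, divergence-free and homogeneous of degree one in $h$. It is also quadratic in $v$ and $O(d)$-equivariant. Split $v$ into parts $v_\parallel$ and $v_\perp$, parallel and orthogonal to $h$. By equivariance under the stabilizer of $h$, the component of $\mathcal B$ along $h$ is a combination of $|v_\parallel|^2$ and $|v_\perp|^2$, and its orthogonal component is a multiple of $(v\cdot h)v_\perp$. Hence
$$\mathcal B(h,v)=k_1|v|^2h+k_2(v\cdot h)v+k_3\frac{(v\cdot h)^2}{|h|^2}\,h$$
for some constants $k_i$. The divergence of this expression in $h$ is
$$(dk_1+k_2)|v|^2+dk_3\frac{(v\cdot h)^2}{|h|^2}.$$
It vanishes identically and $d\ge2$, so $k_3=0$. The left side of (13) is thus a constant multiple of $|v|^2(v\cdot h)$. Taking $v=h=e$ shows that the constant is $\int_0^\infty g_3(1/s)\,ds=I_3(1)$. This proves (13), and hence (1). ∎

## 5. The local law: proof of Theorem 2(b) and (c)

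In this section $m\equiv1$, and we write $\varepsilon(\phi)=\int\phi\,d\varepsilon$.

### Step 1. A fluctuation bound

Fix a ball $V$. For $0<\ell\le1$, consider the cubes $Q$ of the grid $\ell\mathbb Z^d$ that meet $V$. Let $Q^*$ be the $5\ell$-neighborhood of $Q$. All the $Q^*$ lie in a fixed ball $U$, and each meets a bounded number of the others. Put
$$\chi(\ell)=E\Big(\sum_Q\varepsilon(Q^*)^2\Big)^{1/2}.$$
We have
$$\sum_Q\varepsilon(Q^*)^2\le C\varepsilon(U)\max_Q\varepsilon(Q^*)\le C\varepsilon(U)^2 .$$
If $\varepsilon$ is atomless, the maximum tends to zero with $\ell$, so $\chi(\ell)\to0$ by dominated convergence. Under (3),
$$\chi(\ell)\le\Big(\sum_QE\,\varepsilon(Q^*)^p\Big)^{1/p}\le C\ell^{\gamma/p}. \tag{14}$$

Suppose that $T_Q$ is a function of $\varepsilon$ and of the eddies centered in $Q^*$, and that $E[T_Q^2\mid\varepsilon]\le A^2\varepsilon(Q^*)^2$ for a constant $A$. Given $\varepsilon$, the variables $T_Q$ and $T_{Q'}$ are independent unless $Q^*$ meets $Q'^*$. So $T=\sum_QT_Q$ has conditional variance at most $CA^2\sum_Q\varepsilon(Q^*)^2$, and
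$$E\big|T-E[T\mid\varepsilon]\big|\le CA\,\chi(\ell). \tag{15}$$

### Step 2. Convergence in $L^1$

Let $\phi\in C_c^1(V)$, $|v|=1$, $r=|h|$ and $4\le K\le1/r$. Let $u^K$ be the part of (8) with $r/K<s\le Kr$, and put
$$T=\frac1r\int\phi\,(v\cdot\delta_hu^K)^3\,dx .$$

*Truncation.* By (9) with $q=3$ and $\zeta=1$, the $L^3(P)$ norms of $\delta_hu(x)$ and $\delta_hu^K(x)$ are at most $Cr^{1/3}$. The norm of their difference is at most $C(r/K)^{1/3}$. By Hölder's inequality,
$$E\Big|\frac1r\int\phi\,(v\cdot\delta_hu)^3\,dx-T\Big|\le CK^{-1/3}.$$

*Conditional mean.* Since $K\ge4$, formula (12) also holds for $u^K$. For $s\le r$ and $|z|<7$, Fubini's theorem and the Lipschitz bound on $\phi$ give
$$\Big|\int\phi(x)\,\varepsilon_s(x-sz)\,dx-\varepsilon(\phi)\Big|\le Cr\,\varepsilon(U'),$$
where $U'$ is the $8$-neighborhood of $V$. Together with (13) and (7), this yields
$$E\Big|E[T\mid\varepsilon]+c_d\,\frac{v\cdot h}r\,\varepsilon(\phi)\Big|\le Cr .$$

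*Fluctuation.* Take $\ell=Kr$, and let $T_Q$ be the part of the integral $T$ over $Q$. Every eddy that contributes to $T_Q$ has $B(y,s)\subset Q^*$. The cube of its amplitude is therefore at most $C(r/K)^{1-d}\varepsilon(Q^*)$.

Let $P_Q$ be the number of eddies centered in $Q^*$ with $r/K<s\le Kr$. It is Poisson, independent of $\varepsilon$, with mean at most $CK^{2d}$. We have
$$|T_Q|\le\frac Cr\,(Kr)^d\,P_Q^3\,(r/K)^{1-d}\,\varepsilon(Q^*)=CK^{2d-1}P_Q^3\,\varepsilon(Q^*).$$
So (15) applies with $A=CK^{8d}$.

Combining the three estimates gives
$$E|\Delta_h(\phi,v)|\le C\big(K^{-1/3}+r+K^{8d}\chi(Kr)\big). \tag{16}$$
If $\varepsilon$ is atomless, let $r\to0$ and then $K\to\infty$. This proves (b) for $\phi\in C_c^1$. The bound $E|\Delta_h(\phi,v)|\le C\|\phi\|_{L^1}$ extends it to $\phi\in C_c$.

### Step 3. Almost sure Besov regularity

Assume (3) from now on. Let $u_j$ be the part of (8) with $\ell/2<s\le\ell$, where $\ell=2^{-j}$. Let $P_Q$ now count the eddies of these sizes centered in $Q^*$; it is Poisson with bounded mean. Bounding the amplitudes as above gives
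$$\int_V\big(|u_j|^3+\ell^3|\nabla u_j|^3\big)\,dx\le C\ell\,Y_j,\qquad Y_j=\sum_QP_Q^3\,\varepsilon(Q^*).$$
We have $E[Y_j\mid\varepsilon]\le C\varepsilon(U)$. By (14) and (15), $\sum_jE|Y_j-E[Y_j\mid\varepsilon]|<\infty$. Hence $\sup_jY_j<\infty$ almost surely.

Apply this to an increasing sequence of balls. Almost surely, for every ball $V$ there is a finite random constant $C_V$ such that
$$\|\delta_hu\|_{L^3(V)}\le C_V\sum_{j\ge0}2^{-j/3}\min(1,2^j|h|)\le C\,C_V|h|^{1/3}\qquad(|h|\le1). \tag{17}$$
That is, $u\in B^{1/3}_{3,\infty,\rm loc}$.

### Step 4. Almost sure convergence

Fix $\phi\in C_c^1$ and $v$. In (16), take $K$ to be a small positive power of $1/r$, and use (14). This gives $E|\Delta_h|\le C|h|^{\gamma'}$ for small $h$, with some $\gamma'>0$.

In the shell $2^{-j-1}<|h|\le2^{-j}$, choose a net $\mathcal N_j$ of mesh $2^{-j(1+\gamma'/(2d))}$ and cardinality at most $C2^{j\gamma'/2}$. Then
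$$\sum_j\sum_{h\in\mathcal N_j}E|\Delta_h|<\infty,$$
so $\max_{h\in\mathcal N_j}|\Delta_h|\to0$ almost surely.

Next, $\delta_hu-\delta_{h'}u$ is a translate of $\delta_{h-h'}u$. By (17) and Hölder's inequality, for $j\ge1$ and $h,h'$ in the $j$-th shell,
$$|\Delta_h-\Delta_{h'}|\le C'\,(2^j|h-h'|)^{1/3},$$
with a finite random $C'$ independent of $j$. Hence $\Delta_h(\phi,v)\to0$ almost surely as $h\to0$.

Finally, (17) bounds $|\Delta_h(\phi,v)|$ by a random constant times $\|\phi\|_\infty|v|^3$, uniformly for $|h|\le1$ and $\phi$ supported in a fixed ball. The convergence therefore extends from countable dense sets of $\phi$ and $v$ to all $\phi\in C_c$ and all $v$. Theorem 2 is proved. ∎

## 6. Cascades: proof of Theorem 1

We take $m\equiv1$. Multiplying $\varepsilon$ by $D$ multiplies $u$ by $D^{1/3}$, so we may assume $D=1$.

### 6.1 The measure

We use the cone construction of multiplicative chaos, due to Barral–Mandelbrot [20] and Bacry–Muzy [21], following Kahane [19]. The facts in this subsection are of a standard kind; we include proofs in the form that we need.

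On $\mathbb R^d\times(0,\infty)$, let $\lambda(dz,dt)=dz\,dt/(t|B_t|)$. This measure is invariant under dilations. Let $\Lambda$ be the independently scattered random measure [22] for which $\Lambda(S)$ has the law of the Lévy process generated by $\omega$ at time $\lambda(S)$. Thus
$$Ee^{p\Lambda(S)}=e^{\tau(p)\lambda(S)}.$$
The cone
$$\mathcal C_{a,b}(x)=\{(z,t):a<t\le b,\ |z-x|<t\}$$
has $\lambda$-measure $\log(b/a)$. The fields $x\mapsto\Lambda(\mathcal C_{a,b}(x))$ are continuous in probability, and we take measurable versions. Set
$$M_a(dx)=e^{\Lambda(\mathcal C_{a,1}(x))}\,dx .$$
As $a\downarrow0$, this is a positive martingale for the filtration $\mathcal F_a$ generated by $\Lambda$ on $\{a<t\le1\}$. Let $\varepsilon$ be the almost sure vague limit of $M_{2^{-j}}$. Its law is invariant under isometries.

**Lemma 6.** For $1<p<p_c$, the martingale $M_a([0,1)^d)$ is bounded in $L^p$. Consequently $E[\varepsilon\mid\mathcal F_a]=M_a$, the mean density of $\varepsilon$ is $1$, and $E\varepsilon(B_L)^p<\infty$ for all $L$.

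*Proof.* By convexity of $\tau$, the number $\gamma=d(p-1)-\tau(p)$ is positive. Let $a=2^{-j}$, and split $I=[0,1)^d$ into cubes $Q$ of side $a$. Jensen's inequality gives $\sum_QEM_a(Q)^p\le a^\gamma$. Put
$$X_Q=M_{a/2}(Q)-M_a(Q)=\int_Q\big(e^{\Lambda(\mathcal C_{a/2,a}(x))}-1\big)\,M_a(dx).$$
Given $\mathcal F_a$, these variables are centered, and Minkowski's inequality gives $E[|X_Q|^p\mid\mathcal F_a]\le CM_a(Q)^p$. They split into $3^d$ families, each of which is conditionally independent.

If $p\le2$, the von Bahr–Esseen inequality gives $E|\sum X_Q|^p\le Ca^\gamma$. If $p>2$, we use Rosenthal's inequality, the bound $\sum M_a(Q)^2\le M_a(I)\max_QM_a(Q)$, and the Cauchy–Schwarz inequality:
$$E\Big|\sum_QX_Q\Big|^p\le Ca^\gamma+CE\Big(\sum_QM_a(Q)^2\Big)^{p/2}\le Ca^\gamma+C\big(EM_a(I)^p\big)^{1/2}a^{\gamma/2}.$$
Since $\|M_a(I)\|_p\ge1$, in both cases
$$\|M_{a/2}(I)\|_p\le(1+Ca^{\gamma/(2p)})\,\|M_a(I)\|_p .$$
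The product of these factors over $a=2^{-j}$ is finite. ∎

**Lemma 7.** Fix $L\ge1$. For $0<r\le1$, the measure $r^{-d}\varepsilon(r\,\cdot)$ on $B_L$ has the law of $e^{\Omega_r}\sigma_r$, where $\Omega_r$ is independent of the random measure $\sigma_r$, and the following hold.

1. For $0<p<p_c$, the quantity $r^{\tau(p)}Ee^{p\Omega_r}$ converges to a positive finite limit as $r\to0$.
2. For each Borel set $A\subset B_L$ and each $1<p<p_c$, the variable $\sigma_r(A)$ has mean $|A|$, is bounded in $L^p$, and converges in $L^p$ as $r\to0$.

*Proof.* Let $W_r(x)=\exp\Lambda(\mathcal C_{1,1/r}(x))$. This field is independent of $\Lambda$ on $\{t\le1\}$. By dilation invariance, $r^{-d}M_{ra}(r\,\cdot)$ has the law of $W_rM_a$. For $\phi\in C_c$,
$$\int\phi W_r\,dM_a=E\Big[\int\phi W_r\,d\varepsilon\ \Big|\ \mathcal F_a,W_r\Big].$$
Letting $a\to0$ shows that $r^{-d}\varepsilon(r\,\cdot)$ has the law of $W_r\varepsilon$.

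The set $S_r=\{(z,t):1<t\le1/r,\ |z|<t-L\}$ lies in $\mathcal C_{1,1/r}(x)$ for every $x\in B_L$. Moreover,
$$\log\frac1r-\lambda(S_r)=\int_1^{1/r}\Big(1-\Big(1-\frac Lt\Big)_+^d\Big)\frac{dt}t$$
increases to a finite limit $b_L$. Define
$$\Omega_r=\Lambda(S_r),\qquad \widetilde W_r(x)=\exp\Lambda\big(\mathcal C_{1,1/r}(x)\setminus S_r\big),\qquad\sigma_r=\widetilde W_r\,\varepsilon .$$
The independence statement and part 1 follow.

As $r\downarrow0$, $\sigma_r(A)$ is a martingale with mean $|A|$. For $p>1$ we have $E\widetilde W_r(x)^p\le e^{\tau(p)b_L}$, and Jensen's inequality gives
$$\sigma_r(A)^p\le\varepsilon(A)^{p-1}\int_A\widetilde W_r^p\,d\varepsilon .$$
Hence $E\sigma_r(A)^p\le e^{\tau(p)b_L}E\varepsilon(A)^p$. Part 2 follows from martingale convergence. ∎

Apply Lemma 7 with $A=B_1$. The limit of $\sigma_r(B_1)$ has positive mean, so for $0<q<3p_c$ we obtain
$$\Phi_q(s)=E(s\varepsilon_s)^{q/3}\sim A_q\,s^{\zeta_q}\quad(s\to0),\qquad0<A_q<\infty. \tag{18}$$
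Since $E\varepsilon(B_s)^{q/3}$ is positive, finite and nondecreasing in $s$, we also have $\Phi_q(s)\asymp s^{\zeta_q}$ on $(0,1]$. In particular $E\varepsilon(B_r)^p\le Cr^{dp-\tau(p)}$, which is (3) for any $1<p<\min(2,p_c)$.

### 6.2 Parts (a), (d) and (e)

Sections 4 and 5 give (a) and (d), for every $\kappa>0$.

The value $u(x)$ depends only on the eddies centered in $B(x,3)$ and on $\Lambda$ restricted to $B(x,5)\times(0,1]$. This gives the independence in (e). The Hölder statement follows from $E|\delta_hu|^q\le C|h|^{\zeta_q}$ and Kolmogorov's continuity criterion.

### 6.3 Part (b)

Let $q\in\mathcal R$, and let $F:\mathbb R^d\to\mathbb R$ be continuous and positively homogeneous of degree $q$. We show that, for every $\kappa>0$,
$$\lim_{r\to0}r^{-\zeta_q}\,EF(\delta_{re}u(0))\quad\text{exists and is finite.} \tag{19}$$

Fix $K\ge1$ and let $r\le1/K$. Write $X_r=\delta_{re}u(0)$, and let $X_r^K$ be the part of $X_r$ with $r/K<s\le Kr$. The map $(y,s)\mapsto(y/r,s/r)$ preserves $dy\,s^{-d-1}ds$. By Lemma 7 with $L=4K+1$,
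$$X_r^K\ \overset{\rm law}{=}\ r^{1/3}e^{\Omega_r/3}Z_r,$$
where
$$Z_r=\theta\sum_{(y,s,w)\in\Pi'}\Big(\frac{s\,\sigma_r(B(y,s))}{|B_s|}\Big)^{1/3}\Big[w\Big(\frac{e-y}s\Big)-w\Big(\frac{-y}s\Big)\Big].$$
Here $\Pi'$ is a Poisson process, independent of $\Lambda$, with intensity $\kappa\,dy\,s^{-d-1}ds\,\pi(dw)$ on the set
$$\{1/K<s\le K,\ y\in B(0,3s)\cup B(e,3s)\}.$$
This intensity is finite and does not depend on $r$, so we use the same $\Pi'$ for all $r$. The variable $Z_r$ is independent of $\Omega_r$.

Conditioning on $\Pi'$ and using Lemma 7, we see that $Z_r$ converges in probability. Also
$$|Z_r|\le C_K\,(\#\Pi')\,\sigma_r(B_L)^{1/3},$$
with $C_K$ depending on $K$. So $Z_r$ is bounded in $L^{3p}$ for some $p$ with $3p>q$. By uniform integrability, $EF(Z_r)$ converges. Therefore
$$r^{-\zeta_q}EF(X_r^K)=r^{\tau(q/3)}\,Ee^{q\Omega_r/3}\;EF(Z_r)$$
converges for each fixed $K$.

By continuity and homogeneity, for each $\eta>0$ there is $C_\eta$ with
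$$|F(x)-F(x')|\le\eta|x|^q+C_\eta|x-x'|^q .$$
By (9) and (18),
$$r^{-\zeta_q}\,\big|EF(X_r)-EF(X_r^K)\big|\le C\eta+C\,C_\eta K^{-\min(\zeta_q,\,q-\zeta_q)}.$$
The right side does not depend on $r$. It is arbitrarily small if we choose first $\eta$ and then $K$. This proves (19).

For $F(x)=|v\cdot x|^q$, the limit is positive by (10) and (18). This proves (b).

### 6.4 Part (c)

Let $n\in\mathcal R$ be odd, with $3\le n\le N$. The law $\pi$ does not depend on $\kappa$. By (11), which applies thanks to (9),
$$G_r(\kappa)=r^{-\zeta_n}\,\theta^{-n}\,E(e\cdot\delta_{re}u)^n$$
is a polynomial in $\kappa$ of degree at most $n$, with no constant term.

By (19), $G_r(\kappa)$ converges for every $\kappa>0$. Its coefficients therefore converge to those of a polynomial $G$. The coefficient of $\kappa$ comes from the one-block partition, and equals
$$r^{-\zeta_n}\int_0^1\Phi_n(s)\,g_n(r/s)\,\frac{ds}s=r^{-\zeta_n}\int_1^4\Phi_n(r/t)\,g_n(t)\,\frac{dt}t\ \longrightarrow\ A_n\,I_n(\zeta_n).$$
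Since $0<\zeta_n<n\le N$, this limit is negative by Lemma 4. Hence $G(\kappa)<0$ for all small $\kappa>0$.

There are only finitely many such $n$, so a single $\kappa$ works for all of them. This proves (c) and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 3

**1 implies 2.** Put $S_q(r)=E|e\cdot\delta_{re}u|^q$. By Hölder's inequality, $\log S_q(r)$ is convex in $q$, and $S_q(r)^{1/q}$ is nondecreasing in $q$. So $\zeta$ is concave and $\zeta_q/q$ is nonincreasing.

By (1), $S_3(r)\ge c_dDr$. This gives $\zeta_3\le1$ and $S_1(1)>0$. Homogeneity and the triangle inequality give $S_1(1)\le nS_1(1/n)$, so $\zeta_1\le1$.

**2 implies 1.** Extend $\zeta$ to $[0,1]$ by $\zeta_q=q\zeta_1$. Since $\zeta_q/q$ is nonincreasing, the extension is concave on $[0,q_*)$, and it satisfies $\zeta_q\le q$.

Choose a sequence $(q_k)_{k\ge1}$ dense in $[1,q_*)$, with $q_1=3$. Let $L_k(q)=a_kq+b_k$ be an affine majorant of the extended function that touches it at $q_k$. Then $b_k\ge0$. Since a concave function has locally bounded slopes in the interior of its domain, $\inf_kL_k(q)=\zeta_q$ for all $q\in[1,q_*)$.

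Take $\varepsilon=D\,dx$, and define the law $\rho_s$ of $m$ as follows. For each $k\ge1$, let $|m|=2s^{3a_k-1}$ with probability $2^{-k}s^{b_k}$. With the remaining probability, let $m=0$. Then
$$E|m|=2\sum_k2^{-k}s^{L_k(3)-1}\in\big[s^{\zeta_3-1},\,2s^{\zeta_3-1}\big].$$
Since $\zeta_3\le1$, we have $1\le E|m|<\infty$. Give $m$ an independent sign with mean $1/E|m|$, so that $Em=1$. With this choice,
$$\Phi_q(s)=(2D)^{q/3}\sum_k2^{-k}s^{L_k(q)}\le(2D)^{q/3}s^{\zeta_q}.$$
As $\zeta_3>0$, Sections 3 and 4 apply. The field (8) is admissible and satisfies (1). Its range of dependence is at most $6$.

Fix $q\in[1,q_*)$. By (9), $S_q(r)\le C_\zeta r^\zeta$ for every $0<\zeta<\zeta_q$. By (10), for every $k$ there is a constant $c>0$ such that $S_q(r)\ge c\,r^{L_k(q)}$. Hence $S_q(r)=r^{\zeta_q+o(1)}$. ∎
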